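\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,array}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{Sharp nonbinary code bounds just outside the Plotkin range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Write $A_q(n,d)$ for the largest number of words in a $q$-ary code of length~$n$ and minimum distance at least~$d$, and put $j=(q-1)n-qd$. If $j=0$, then $A_q(n,d)\leq qn$, with equality for the codes that come from symmetric nets. If $j=o(n^{1/3})$, Balla proved that $A_q(n,d)\leq(2+o(1))(q-1)n$, and he asked for the value of $\limsup A_q(n,d)/n$ when $q\geq3$. We show that for every prime power~$q$ it equals $2(q-1)$, and not~$q$, as soon as $j/n^{1/4}\to\infty$. The codes are built from Jacobi sums and from a new family of asymptotically optimal equidistant codes.

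We also locate the jump from linear to superlinear size at $j\sim((q-1)n)^{1/3}$, and show that the linear programming bound is asymptotically attained at every scale $j\approx n^\beta$ with $1/3\leq\beta<1/2$. For arbitrary alphabets and all large lengths we obtain $A_q(n,d)=n^{1+\beta+o(1)}$ if $j\sim n^\beta$ and $1/3<\beta<1/2$, and we answer a question of Lin and Niu on the case $\beta=1/3$.

\section{Introduction}

Let $q\geq2$ and $[q]:=\{1,\ldots,q\}$. A \emph{code} of length~$n$ is a set $C\subseteq[q]^n$ of \emph{words}, and $d_H$ denotes the Hamming distance. The largest size of a code in which distinct words have distance at least~$d$ is $A_q(n,d)$. Throughout, $q$ is fixed, asymptotic notation refers to $n\to\infty$, and $f\ll g$ means $f=o(g)$. For $u,v\in[q]^n$ we put
\begin{align}\label{ipdef}
r:=(q-1)n\qquad\text{and}\qquad \ip{u}{v}:=r-q\,d_H(u,v),
\end{align}
and for real~$j$ we define
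\begin{align}
M_q(n,j):=\max\{|C|\;:\;C\subseteq[q]^n,\ \ip{u}{v}\leq j\text{ for all distinct }u,v\in C\}.
\end{align}
So $A_q(n,d)=M_q(n,j)$ with $j=r-qd$.

Plotkin's bound applies if $j<0$. Combined with the inequality $A_q(n,d)\leq qA_q(n-1,d)$, it gives
\begin{align}\label{qn}
qd=(q-1)n\ \Longrightarrow\ A_q(n,d)\leq qn.
\end{align}
Equality holds for instance if $n$ is a power of the prime power~$q$ \cite{MS}. Polak~\cite{Polak} identified the codes attaining~(\ref{qn}) with symmetric nets, and he used divisibility arguments to improve several bounds in which $|j|$ is small. Since each further shortening costs a factor~$q$, such arguments do not reveal how $M_q(n,j)$ grows with~$j$. That growth is the subject of this paper.

Two upper bounds are known for $j\ll n^{1/2}$. The first is the linear programming bound
\begin{align}\label{mceliece}
1\ll j\ll n^{1/2}\ \Longrightarrow\ M_q(n,j)\leq(1+o(1))\,rj,
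\end{align}
due to McEliece for $q=2$ (see \cite{MacS}, and \cite{Lev,BDS} for general~$q$). It is attained with $j\sim r^{1/3}$ along a sparse sequence of lengths, by Sidel'nikov~\cite{Sid71} for $q=2$ and by Lin and Niu~\cite{LN} for prime powers~$q$. The second is due to Balla~\cite{Balla}, and it settled a conjecture of Tiet\"av\"ainen~\cite{Tiet}:
\begin{align}\label{balla}
0\leq j\ll n^{1/3}\ \Longrightarrow\ M_q(n,j)\leq(2+o(1))\,r.
\end{align}
For a function $j=j(n)$, set
\begin{align}
B_q(j):=\limsup_{n\to\infty}M_q(n,j(n))/n.
\end{align}
If $q$ is a prime power and $0\leq j\ll n^{1/3}$, then $q\leq B_q(j)\leq2(q-1)$ by the above. The two ends agree only for $q=2$, and Balla asked for the value of $B_q(j)$ when $q\geq3$. (His parameter~$j$ is our~$j/q$.) Our main result, Theorem~\ref{main}, is that for every prime power~$q$,
\begin{align}\label{mainintro}
n^{1/4}\ll j\ll n^{1/3}\ \Longrightarrow\ B_q(j)=2(q-1).
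\end{align}
So the codes from symmetric nets are not asymptotically optimal in this range. Nonbinary codes can be as large as arbitrary spherical codes of the same dimension and angle. For $q\geq3$ this phenomenon does not occur if $j\ll n^{1/5}$ (Proposition~\ref{fifth}); we do not determine $B_q(j)$ when $j=O(n^{1/4})$. Table~\ref{overview} also lists our results for larger~$j$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l||c|c||c|c|}
\hline
$j$ & lower bound & upper bound & new result & Theorem\\
 & \cite{MS,LN} & \cite{Balla,BDS} & &\\\hline
$n^{1/4}\ll j\ll n^{1/3}$ & $qn$ & $2r$ & $2r$ & \ref{main}\\
$cr^{1/3}$, $0<c<1$ & $qn$ & $O(n)$ for small $c$ & $\big(\frac1{1-c}+O_q(1)\big)r$ & \ref{threshold}\\
$\sim r^\beta$, $\frac13<\beta<\frac12$ & $r^{4/3}$ & $rj$ & $rj$ & \ref{sharp}\\\hline
$Kn^\beta$, $\frac13\leq\beta<\frac12$ & & $O(n^{1+\beta})$ & $\Theta(n^{1+\beta})$ & \ref{alllengths}\\\hline
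\end{tabular}
\caption{Bounds on $M_q(n,j)$, with factors $1+o(1)$ omitted. In the first three rows $q$ is a prime power, and the lower bounds hold for infinitely many~$n$. The last row holds for every~$q$ and all large~$n$; there $\beta$ is rational and $K$ is a large constant.}\label{overview}
\end{table}

The notation in~(\ref{ipdef}) is justified by the following standard facts.

\begin{proposition}\label{basic}
Let $C\subseteq[q]^n$.
\begin{enumerate}[(i)]
\item The matrix $G:=(\ip{u}{v}/r)_{u,v\in C}$ is positive semidefinite of rank at most~$r$. Its diagonal entries are~$1$ and all its entries are at least $-1/(q-1)$.
\item If the alphabet is an abelian group of order~$q$, then $\ip{u}{v}=\sum_{\psi\neq1}\sum_{i=1}^n\psi(u_i-v_i)$, where $\psi$ runs over the nontrivial characters.
\end{enumerate}
\end{proposition}
\begin{proof}
A position contributes $q-1$ to $\ip{u}{v}$ if $u$ and~$v$ agree there, and $-1$ otherwise. This gives~(ii). For~(i), replace each symbol~$\alpha$ by the vector $\sqrt q\,e_\alpha-\mathbf1/\sqrt q\in\R^q$. These $q$ vectors have the required inner products and span a space of dimension $q-1$.
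\end{proof}

We identify words with these vectors. Inner products add up when codes are written side by side. Two words with inner product less than~$r$ are different, so we may construct codes as indexed families without checking for repetitions.

Sections~\ref{secdouble} and~\ref{secorth} contain the two constructions behind~(\ref{mainintro}), and Section~\ref{secB} combines them. Sections~\ref{secovoid} and~\ref{secall} deal with larger~$j$.

\section{The doubling argument}\label{secdouble}

In this section we turn one short code into an infinite sequence of codes with twice as many words per position. The alphabet size~$q$ is arbitrary.

\begin{defn}[Orthogonal code]
A code $H\subseteq[q]^m$ is \emph{orthogonal} if $\ip{h}{h'}=0$ for all distinct $h,h'\in H$, that is, if any two of its words agree in exactly $m/q$ positions.
\end{defn}

The long codes are indexed by the points and lines of an affine plane. The points give an almost orthogonal system, and the lines give a second one in the same space. A point and a line will have negative inner product if they are incident, and almost zero inner product otherwise. Pairs of simplices linked in this way by a design are well known (see~\cite{Kodalen}), and codes defined by power residues go back to Paley and Sidel'nikov~\cite{Sid69}. The point here is to realize the configuration by words, with the correct sign.

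Let $\lambda$ be a nontrivial multiplicative character of~$\F_s$, with $s$ odd and $\lambda(0)=0$. We use the elementary identity
\begin{align}\label{paley}
\sum_{X\in\F_s}\lambda(a-X)\bar\lambda(b-X)=s\delta_{a,b}-1,
\end{align}
and the following case of Weil's bound \cite[Chapter~II, \S2]{Schmidt}. Let $F_1,F_2\in\F_s[X]$ be nonzero and coprime with $F_1$ irreducible, let $\deg P\leq2$, and let $\psi$ be any additive character. Then
\begin{align}\label{weil}
\Big|\sum_{X\in\F_s}\lambda(F_1(X))\bar\lambda(F_2(X))\psi(P(X))\Big|\leq(\deg F_1+\deg F_2+1)\sqrt s.
\end{align}

Fix a prime $p\equiv-1\pmod{2q}$, and let $s$ be a power of~$p^4$. Let $\Omega$ consist of the points $(x,y)\in\F_s^2$ and the lines $[a,b]=\{(x,y):y=ax+b\}$ with $a\neq0$. So $|\Omega|=2s^2-s$. To each $w\in\Omega$ we attach a polynomial~$f_w$:
\begin{align}
f_{(x,y)}:=(x-X)(y-Y),\qquad f_{[a,b]}:=a^{-1}(aX+b-Y)^2.
\end{align}

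\begin{proposition}\label{gamma}
Let $\lambda$ be a multiplicative character of~$\F_s$ with $\lambda^{2q}=1$ and $\lambda^2\neq1$. For $w,w'\in\Omega$, the number
\[
\Gamma(w,w'):=\sum_{X,Y\in\F_s}\lambda(f_w(X,Y))\,\bar\lambda(f_{w'}(X,Y))
\]
is real and does not depend on~$\lambda$. If $w\neq w'$, then $\Gamma(w,w')\leq\sqrt s$.
\end{proposition}
\begin{proof}
Every nontrivial character of~$\F_s$ of order dividing~$2q$ is lifted from~$\F_{p^2}$, where its Gauss sum is~$\pm p$ by Stickelberger's theorem \cite[Theorem~5.16]{Lidl}. As $[\F_s:\F_{p^2}]$ is even, the Davenport--Hasse theorem \cite[Theorem~5.14]{Lidl} shows that its Gauss sum over~$\F_s$ is $-\sqrt s$. The characters $\lambda$, $\bar\lambda^2$ and their product are nontrivial, so the expression of a Jacobi sum in Gauss sums gives
\begin{align}\label{jacobi}
\sum_{\tau\in\F_s}\lambda(1-\tau)\bar\lambda^2(\tau)=\frac{(-\sqrt s)^2}{-\sqrt s}=-\sqrt s.
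\end{align}

For two points, (\ref{paley}) gives
\[
\Gamma((x,y),(x',y'))=(s\delta_{x,x'}-1)(s\delta_{y,y'}-1),
\]
which is at most~$1$ if the points are distinct. For two lines, apply~(\ref{paley}) with~$\lambda^2$ to the sum over~$Y$:
\[
\Gamma([a,b],[a',b'])=\lambda(a'/a)\sum_{X}\big(s\delta_{aX+b,\,a'X+b'}-1\big)=\delta_{a,a'}\,s\,(s\delta_{b,b'}-1).
\]
This is at most~$0$ if the lines are distinct. For a point and a line we have
\[
\Gamma((x,y),[a,b])=\sum_X\lambda(ax-aX)\sum_Y\lambda(y-Y)\bar\lambda^2(aX+b-Y).
\]
Put $z:=y-b-aX$. If $z=0$, the inner sum vanishes. Otherwise substitute $aX+b-Y=-z\tau$, so that $y-Y=z(1-\tau)$. By~(\ref{jacobi}), the inner sum is $-\sqrt s\,\bar\lambda(z)$ in both cases. One more application of~(\ref{paley}) yields
\[
\Gamma((x,y),[a,b])=-\sqrt s\,(s\delta_{y,\,ax+b}-1)\leq\sqrt s.\qedhere
\]
\end{proof}

\begin{theorem}[Doubling argument]\label{doubling}
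Let $H\subseteq[q]^m$ be an orthogonal code with $m$ even, and let $s\geq7|H|$ be as above. Then
\[
M_q\big(ms^2,\ 31(q-1)m\sqrt s\,\big)\geq(2s^2-s)\,|H|.
\]
In particular, $B_q(j)\geq2|H|/m$ whenever $j\gg n^{1/4}$.
\end{theorem}
\begin{proof}
Take $\Z_q$ as alphabet, and define an isometry of~$\Z_q^m$ by
\[
\sigma(h_1,h_2,\ldots,h_{m-1},h_m):=(h_2,h_1+1,\ldots,h_m,h_{m-1}+1).
\]
It induces an orthogonal transformation of the space~$\R^{(q-1)m}$ spanned by the words. Since $\sigma^2$ adds~$1$ to every position, $\sigma^{2q}$ is the identity and $\sigma^2$ fixes no nonzero vector. So the eigenvalues of~$\sigma$ are among the $\zeta^k$ with $k\in\Z_{2q}\setminus\{0,q\}$, where $\zeta:=e^{\pi i/q}$. For $h,h'\in H$, let $c_k$ be the Hermitian inner product of their projections to the $\zeta^k$-eigenspace. Then, using Cauchy--Schwarz for the last part,
\begin{align}\label{spectral}
\ip{\sigma^ah}{\sigma^bh'}=\sum_{k\neq0,q}c_k\zeta^{k(a-b)},\qquad\sum_kc_k=\ip{h}{h'},\qquad\sum_k|c_k|\leq(q-1)m.
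\end{align}

Fix a surjective homomorphism $\ind:\F_s^*\to\Z_{2q}$ and put $\chi:=\zeta^{\ind}$. Choose distinct monic irreducible cubics $g_{w,h}\in\F_s[\tau]$ for $(w,h)\in\Omega\times H$. This is possible, as there are $(s^3-s)/3$ such cubics. Parametrize a line of the $(X,Y)$-plane by $\tau=Y$ if $X$ is constant on it, and by $\tau=X$ otherwise. The zero set~$Z_w$ of~$f_w$ is a union of one or two lines.

The word with index $(w,h)$ consists of $s^2$ blocks of length~$m$. Its block at $(X,Y)$ is
\[
\sigma^{\ind f_w(X,Y)}h\quad\text{if }(X,Y)\notin Z_w,\qquad\qquad\sigma^{\ind g_{w,h}(\tau)}h\quad\text{if }(X,Y)\in Z_w.
\]
Here $\tau$ is the parameter of $(X,Y)$ on a line of~$Z_w$ through it; if there are two such lines, take either.

Consider two distinct indices $(w,h)$ and $(w',h')$. By~(\ref{spectral}) and Proposition~\ref{gamma} for the characters~$\chi^k$, the blocks outside $Z_w\cup Z_{w'}$ contribute
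\[
\sum_kc_k\,\Gamma(w,w')=\ip{h}{h'}\,\Gamma(w,w')
\]
to the inner product. This is~$0$ if $h\neq h'$. If $h=h'$, then $w\neq w'$ and it is at most $(q-1)m\sqrt s$.

The set $Z_w\cup Z_{w'}$ is a union of at most four distinct lines. Call a position \emph{exceptional} if it lies on two of them. There are at most six exceptional positions, at most three on each line, and each contributes at most $(q-1)m$. At the other positions of one of these lines~$\Lambda$, the two blocks are $\sigma^{\ind F(\tau)}h$ and $\sigma^{\ind F'(\tau)}h'$. Here $F=g_{w,h}$ if $\Lambda\subseteq Z_w$, and otherwise $F$ is the restriction of~$f_w$ to~$\Lambda$, a nonzero polynomial of degree at most~$2$. The same holds for~$F'$. At least one of $F,F'$ is an irreducible cubic, and they are coprime. By (\ref{weil}) and~(\ref{spectral}), these positions of~$\Lambda$ contribute at most $(q-1)m(7\sqrt s+3)$.

Altogether the inner product is at most $(q-1)m(29\sqrt s+18)\leq31(q-1)m\sqrt s$, as $\sqrt s\geq9$. The last assertion follows because $\sqrt s\leq n^{1/4}$ for $n=ms^2$.
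\end{proof}

\begin{examp}
Suppose that $q$ is even and $q-1$ is a prime power. The affine plane of order $q-1$ has $q$ parallel classes. Recording for each point the line through it in each class gives $(q-1)^2$ words of length~$q$, any two of which agree in exactly one position. Over an alphabet of size~$q$ this code is orthogonal. Hence $B_q(j)\geq2(q-1)^2/q$ if $j\gg n^{1/4}$, which exceeds~$q$ for $q\geq4$. For instance $B_4(j)\geq9/2$ and $B_6(j)\geq25/3$.
\end{examp}

\section{Orthogonal codes from orthogonal designs}\label{secorth}

By Proposition~\ref{basic}, an orthogonal code of length~$m$ has at most $(q-1)m$ words. The rows of a generalized Hadamard matrix give only~$m$. In this section we show that the upper bound is asymptotically attained if $q$ is a prime power. The alphabet is now~$\F_q$.

The starting point is the simplex code, in which distinct words have inner product~$-1$. We cancel this defect with the help of an orthogonal design. A similar use of orthogonal designs and low-rank corrections, in the binary case, was made by Young~\cite{Young}. The obstacle for $q\geq3$ is that the negative of a word is not a word. The next proposition circumvents this by means of the sign of a quadratic Gauss sum, an idea that de Launey and Dawson~\cite{dLD} used to construct generalized Hadamard matrices in odd characteristic. We apply characters to matrices entrywise.

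\begin{proposition}\label{signs}
Let $Z=(Z_{\rho\kappa})$ be a matrix with entries~$\pm1$. There are $e\in\N$ and matrices $T_{\rho\kappa}\in\F_q^{e\times e}$ with the following property. For each nontrivial additive character~$\psi$ of~$\F_q$ there are unitary matrices $U_\rho$ and~$V_\kappa$, depending on~$\psi$, such that
\[
\psi(T_{\rho\kappa})=\sqrt e\,Z_{\rho\kappa}\,U_\rho V_\kappa\qquad\text{for all }\rho,\kappa.
\]
\end{proposition}
\begin{proof}
First we treat the matrix $((-1)^{ab})_{a,b\in\{0,1\}}$, with $e=q^2$. Choose $\gamma\in\F_q$ such that $X^2+X+\gamma$ is irreducible, and consider the quadratic forms
\[
Q_{ab}(\xi):=a\xi_1^2+\xi_1\xi_2+b\gamma\xi_2^2\qquad(\xi\in\F_q^2).
\]
If $ab=0$, then $Q_{ab}$ is a product of two independent linear forms. The form~$Q_{11}$ is a norm form, so it takes the value~$0$ once and every other value $q+1$ times. Hence $\sum_\xi\psi(Q_{ab}(\xi))=(-1)^{ab}q$ for all nontrivial~$\psi$. The polar form of~$Q_{ab}$ has determinant $4ab\gamma-1\neq0$. So for each $z\in\F_q^2$ there is a $z^*$ with $Q_{ab}(\xi)+z\cdot\xi=Q_{ab}(\xi+z^*)-Q_{ab}(z^*)$ for all~$\xi$. Define $T_{ab}(x,y):=-Q_{ab}((x-y)^*)$ for $x,y\in\F_q^2$. Then
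\[
\sum_\xi\psi(x\cdot\xi+a\xi_1^2)\,\psi(\xi_1\xi_2+b\gamma\xi_2^2-y\cdot\xi)=(-1)^{ab}q\,\psi(T_{ab}(x,y)).
\]
The left-hand side is $q^2(U_aV_b)(x,y)$, where $U_a(x,\xi):=q^{-1}\psi(x\cdot\xi+a\xi_1^2)$ and $V_b(\xi,y):=q^{-1}\psi(\xi_1\xi_2+b\gamma\xi_2^2-y\cdot\xi)$ are unitary. This settles the special case.

If $Z$ has rows $1,\ldots,R$, write $Z_{\rho\kappa}=\prod_{i=1}^R(-1)^{a_{\rho i}b_{i\kappa}}$, where $a_{\rho i}:=\delta_{\rho,i}$ and $b_{i\kappa}:=(1-Z_{i\kappa})/2$. Put $T_{\rho\kappa}(x,y):=\sum_iT_{a_{\rho i}b_{i\kappa}}(x_i,y_i)$ for $x,y\in(\F_q^2)^R$. Then $U_\rho:=\bigotimes_iU_{a_{\rho i}}$ and $V_\kappa:=\bigotimes_iV_{b_{i\kappa}}$ are as required.
\end{proof}

We also need a theorem of Ghaderpour and Kharaghani~\cite{GK}: for any positive integers $u_1,\ldots,u_l$ and every sufficiently large power~$g$ of~$2$, there is an orthogonal design of order $g(u_1+\cdots+u_l)$ and type $(gu_1,\ldots,gu_l)$. In particular, there are $(0,\pm1)$-matrices $A_1,\ldots,A_l$ of that order whose supports partition the positions and which satisfy $A_iA_i^T=gu_iI$. For $l=1$ this is a Hadamard matrix of order~$gu_1$.

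\begin{theorem}\label{orthogonal}
Let $q$ be a prime power and $\varepsilon>0$. There is an orthogonal code $H\subseteq\F_q^m$ with $m$ even and $|H|\geq(1-\varepsilon)(q-1)m$.
\end{theorem}
\begin{proof}
Let $k\geq\max\{2,1/\varepsilon\}$ be a power of~$2$, and choose $N=q^a$ with $\ell:=(N-1)/(q-1)\geq k$. Let $\mathcal P\subseteq\F_q^a$ contain one nonzero vector from each of the $\ell$ one-dimensional subspaces. Then
\begin{align}\label{simplex}
\sum_{\psi\neq1}\sum_{c\in\mathcal P}\psi(x\cdot c)=N\delta_{x,0}-1\qquad(x\in\F_q^a).
\end{align}
By the theorem just quoted, there are $(0,\pm1)$-matrices $A_1,A_2$ of some order~$v$, with complementary supports, such that
\[
A_1A_1^T=\frac{(N-1)v}{N}\,I,\qquad A_2A_2^T=\frac vN\,I.
\]
Take also Hadamard matrices $D$, $E$ and~$P$ of orders $k$, $g$ and~$g\ell$, where $g$ is a large power of~$2$. Label the columns of~$P$ by $[g]\times\mathcal P$, and label $(k-1)g$ of its rows by $[k-1]\times[g]$. For
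\[
\rho=(i_1,i_2,i_3)\in[v]\times[k-1]\times[g],\qquad\kappa=(y_1,y_2,y_3,c)\in[v]\times[k]\times[g]\times\mathcal P,
\]
define
\begin{align*}
Z^{(1)}_{\rho\kappa}&:=A_1(i_1,y_1)\,D(i_2,y_2)\,E(i_3,y_3),\\
Z^{(2)}_{\rho\kappa}&:=A_2(i_1,y_1)\,D(k,y_2)\,P((i_2,i_3),(y_3,c)).
\end{align*}
Then $Z:=Z^{(1)}+Z^{(2)}$ has entries~$\pm1$. Let $e$ and $T_{\rho\kappa}$ be given by Proposition~\ref{signs}.

The words of~$H$ are indexed by triples $(\rho,x,\xi)$ with $x\in\F_q^a$ and $\xi\in[e]$, and the positions by pairs $(\kappa,\eta)$ with $\eta\in[e]$. The corresponding symbol is
\[
T_{\rho\kappa}(\xi,\eta)+x\cdot c\quad\text{if }Z^{(1)}_{\rho\kappa}\neq0,\qquad\qquad T_{\rho\kappa}(\xi,\eta)\quad\text{otherwise}.
\]
Applying~$\psi$ to this symbol gives $\sqrt e\,Y_{\rho,x}(\kappa)\,(U_\rho V_\kappa)(\xi,\eta)$, where $Y_{\rho,x}(\kappa):=Z^{(1)}_{\rho\kappa}\psi(x\cdot c)+Z^{(2)}_{\rho\kappa}$. As $V_\kappa$ is unitary, the words $(\rho,x,\xi)$ and $(\rho',x',\xi')$ have inner product
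\begin{align}\label{gadgetip}
e\sum_{\psi\neq1}(U_\rho U_{\rho'}^*)(\xi,\xi')\sum_\kappa Y_{\rho,x}(\kappa)\overline{Y_{\rho',x'}(\kappa)}.
\end{align}
Expand the sum over~$\kappa$. The two mixed terms vanish on summing over~$y_2$, because row~$k$ of~$D$ is orthogonal to the other rows. The remaining two terms give
\[
\sum_\kappa Y_{\rho,x}(\kappa)\overline{Y_{\rho',x'}(\kappa)}=\delta_{\rho,\rho'}\,\frac{vkg}{N}\Big((N-1)\sum_{c\in\mathcal P}\psi((x-x')\cdot c)+\ell\Big).
\]
So only $\rho=\rho'$ contributes, and then $U_\rho U_{\rho'}^*=I$ for each~$\psi$. By~(\ref{simplex}) and $(q-1)\ell=N-1$, the expression~(\ref{gadgetip}) equals $evkg(N-1)\,\delta_{\rho,\rho'}\delta_{\xi,\xi'}\delta_{x,x'}$.

Thus $H$ is orthogonal. Its length $m=evkg\ell$ is even, and
\[
\frac{|H|}{m}=\frac{(k-1)N}{k\ell}>\Big(1-\frac1k\Big)(q-1).\qedhere
\]
\end{proof}

\section{The value of $B_q(j)$}\label{secB}

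We first prove a version of~(\ref{balla}) that remains useful for $j$ of order~$n^{1/3}$. It uses the third spectral moment, as do the eigenvalue bounds for dense graphs in~\cite{Ihringer,BRST}.

Let $C$ be a code of size $M>r$ in which distinct words have inner product at most~$j$, where $0\leq j<r$. With $G$ as in Proposition~\ref{basic} and $J$ the all-ones matrix, put
\[
\alpha:=j/r,\qquad W:=(1-\alpha)I+\alpha J-G.
\]
The matrix~$W$ has zero diagonal and entries in $[0,\alpha+1/(q-1)]$. So $\tr W=0$ and $\tr W^i\geq0$ for all~$i$. Let $\omega_1\geq\cdots\geq\omega_M$ and $\gamma_1\geq\cdots\geq\gamma_M$ be the eigenvalues of $W$ and~$G$; note that $\gamma_i=0$ for $i>r$. Since $\alpha J$ is positive semidefinite of rank at most one, interlacing gives
\begin{align}\label{interlace}
\omega_1\leq1+\alpha M,\qquad1-\alpha-\gamma_{M+1-i}\leq\omega_i\leq1-\gamma_{M+2-i}\quad(2\leq i\leq M).
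\end{align}
Moreover $\|W\|=\omega_1$ by the Perron--Frobenius theorem, so $\gamma_1\leq2(1+\alpha M)$.

\begin{proposition}\label{upper}
For $q\geq2$ and $0<c<1$ we have $B_q(cr^{1/3})\leq\big(1+\frac1{1-c}\big)(q-1)$.
\end{proposition}
\begin{proof}
Otherwise there is a $\kappa>1+1/(1-c)$ such that for infinitely many~$n$ we have a code as above with $j=cr^{1/3}$ and $M=\lceil\kappa r\rceil$. For $x\geq0$,
\[
(x-1)^3-(\kappa-1)^3-3(\kappa-1)^2(x-\kappa)=(x-\kappa)^2(x+2\kappa-3)\geq0.
\]
As $\sum_{i=2}^r\gamma_i=M-\gamma_1=\kappa r-o(r)$, it follows that $\sum_{i=2}^r(\gamma_i-1)^3\geq(\kappa-1)^3r-o(r)$. By~(\ref{interlace}),
\[
0\leq\tr W^3\leq(1+\alpha M)^3+\sum_{i=2}^M(1-\gamma_i)^3\leq\big(c^3\kappa^3+(\kappa-1)-(\kappa-1)^3+o(1)\big)r.
\]
Hence $c^3\geq(1-1/\kappa)(1-2/\kappa)$. The right-hand side is increasing for $\kappa\geq2$, so it exceeds its value $c/(2-c)^2$ at $1+1/(1-c)$. This contradicts $c(2-c)\leq1$.
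\end{proof}

\begin{theorem}[$B_q(j)=2(q-1)$]\label{main}
Let $q$ be a prime power. For each $\varepsilon>0$ there is a constant~$K$ such that
\[
M_q(n,Kn^{1/4})\geq(2-\varepsilon)(q-1)n\qquad\text{for infinitely many }n.
\]
Consequently, $B_q(j)=2(q-1)$ whenever $n^{1/4}\ll j\ll n^{1/3}$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{doubling} to the code that Theorem~\ref{orthogonal} provides for~$\varepsilon/3$. This proves the first assertion, and hence $B_q(j)\geq2(q-1)$ for $j\gg n^{1/4}$. The reverse inequality is~(\ref{balla}); it also follows from Proposition~\ref{upper} by letting $c\to0$.
\end{proof}

The exponent~$1/4$ cannot be lowered very far.

\begin{proposition}\label{fifth}
If $q\geq3$ and $0\leq j\ll n^{1/5}$, then $B_q(j)<2(q-1)$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of codes as above with $M/r\to2$. By~(\ref{interlace}), we have $\omega_1^5=o(M)$, $\omega_2\leq1$, and $\omega_i\geq1-\alpha$ for $2\leq i\leq M-r$. From $\tr W^5\geq0$ we get $\sum_i|\omega_i|^5\leq(2+o(1))M$. So along a subsequence the empirical distribution of $\omega_2,\ldots,\omega_M$ converges to a probability measure~$\mu$ on $(-\infty,1]$, whose $i$th moment is $m_i=\lim\tr W^i/M$ for $i\leq4$.

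We have $\mu(\{1\})\geq1/2$ and $m_1=0$, hence $m_2\geq1$. As $m_3\geq0$,
\[
\int(1-x)(1+x)^2\,d\mu=1+m_1-m_2-m_3\leq0.
\]
So $\mu$ is supported on $\{-1,1\}$, and $m_2=m_4=1$. On the other hand, counting only the closed walks $u,v,u',v'$ with $u=u'$ or $v=v'$ gives
\[
\tr W^4\geq2\sum_u\Big(\sum_vW_{uv}^2\Big)^2-\sum_{u,v}W_{uv}^4\geq\frac2M(\tr W^2)^2-\Big(\alpha+\frac12\Big)^2\tr W^2.
\]
Thus $m_4\geq7/4$, a contradiction.
\end{proof}

\section{Codes from ovoids}\label{secovoid}

We now turn to $j$ of order at least~$n^{1/3}$. For completeness we prove the form of~(\ref{mceliece}) that we need, which is a slightly weakened Levenshtein bound~\cite{Lev}.

\begin{proposition}\label{lp}
If $0<j\leq\sqrt{r/2}$, then $M_q(n,j)\leq\dfrac{rj\,(1+1/j)^2}{1-j^2/r}$.
\end{proposition}
\begin{proof}
The polynomial $f(x):=(x-j/r)(x+1/j)^2$ has nonnegative coefficients at $x$, $x^2$ and~$x^3$. For a code of size~$M$, Proposition~\ref{basic} gives $\sum G_{uv}\geq0$, $\sum G_{uv}^2\geq M^2/r$ and $\sum G_{uv}^3\geq0$. Since $f(G_{uv})\leq0$ for $u\neq v$,
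\[
M(1+1/j)^2\geq\sum_{u,v}f(G_{uv})\geq M^2\Big(\frac{2/j-j/r}{r}-\frac1{rj}\Big)=M^2\,\frac{1-j^2/r}{rj}.\qedhere
\]
\end{proof}

Lin and Niu~\cite{LN} concatenate an ovoid code with a simplex code. We first project the alphabet of the ovoid code onto a smaller additive group, a device familiar from twisted BCH codes~\cite{EB}.

Let $t\leq s$ be powers of the same prime, let $\pi:\F_s\to\F_t$ be an additive surjection, and let $Q$ be the norm form of $\F_{s^2}$ over~$\F_s$ in some basis. For $a=(a_0,a_1,a_2,a_3)\in\F_t\times\F_s^3$ and $y\in\F_s^2$, put
\begin{align}
P_a(y):=a_0+\pi(a_1y_1+a_2y_2+a_3Q(y)),\qquad z(a):=|\{y\in\F_s^2:P_a(y)=0\}|.
\end{align}
Then $P_a$ and $P_{a'}$ agree in exactly $z(a-a')$ places.

\begin{proposition}\label{zeros}
If $a\neq0$, then $tz(a)-s^2\leq s$. If moreover $a_3=0$, then $tz(a)-s^2\leq0$.
\end{proposition}
\begin{proof}
The fibres of~$\pi$ have size~$s/t$. If $a_3\neq0$, completing the square shows that $a_1y_1+a_2y_2+a_3Q(y)$ takes each value at most $s+1$ times, so $z(a)\leq(s+1)s/t$. If $a_3=0$, then $z(a)=s^2/t$ unless $a_1=a_2=0$, in which case $z(a)=0$.
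\end{proof}

\begin{theorem}\label{sharp}
Let $q$ be a prime power, let $3\leq t\leq s$ be powers of~$q$, and let $n=s^2(t-1)/(q-1)$. Then
\[
s^3t\leq M_q(n,s)\leq s^3t\,\Big(1+\frac1s\Big)^2\Big(1+\frac1{t(t-2)}\Big).
\]
So for each $\beta\in[1/3,1/2)$ there is a sequence of pairs $(n,j)$ with $j\sim r^\beta$ and $M_q(n,j)\sim rj$.
\end{theorem}
\begin{proof}
Replace each value $P_a(y)$ by a word of the $q$-ary simplex code of size~$t$ and length $(t-1)/(q-1)$. By~(\ref{simplex}), the resulting words for $a$ and~$a'$ have inner product $tz(a-a')-s^2$. So the two bounds follow from Propositions~\ref{zeros} and~\ref{lp}, with $r=s^2(t-1)$.

For the last assertion put $\theta:=1/\beta-2\in(0,1]$. By Dirichlet's approximation theorem there are integers $e\geq f\to\infty$ with $\theta e-f\to0$. Take $s=q^e$ and $t=q^f$.
\end{proof}

The same codes show that Proposition~\ref{upper} describes correctly how linear growth breaks down.

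\begin{theorem}\label{threshold}
Let $q$ be a prime power. If $0<c<1$, then
\[
\frac1{1-c}-q\leq\frac{B_q(cr^{1/3})}{q-1}\leq\frac1{1-c}+1.
\]
If $c>1$, then $M_q(n,cr^{1/3})\geq r^{4/3}$ for infinitely many~$n$.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{upper}, and the case $c>1$ is Theorem~\ref{sharp} with $t=s$ (cf.~\cite{LN}). For the lower bound, let $k$ be the largest multiple of~$q$ below $1/(1-c)$. We may assume that $k>0$. Take the code of Theorem~\ref{sharp} with $t=s$, and keep the $ks^3$ words for which $a_3$ lies in a fixed set of size~$k$.

Consider a matrix with $k$ rows whose columns are all vectors in~$[q]^k$ that contain each symbol equally often, each taken the same number of times. Let $L$ be the inner product of a row with itself. The rows are equidistant and their vectors sum to zero, so distinct rows have inner product $-L/(k-1)$. Choose the multiplicity such that $L=(1-1/k)s+O(1)$, and append to each word the row determined by~$a_3$.

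By Proposition~\ref{zeros}, distinct words now have inner product at most~$L$ if they have the same~$a_3$, and at most $s-L/(k-1)$ otherwise. Both numbers are $(1-1/k)s+O(1)$. Since $r\sim s^3$ and $1-1/k<c$, we obtain $B_q(cr^{1/3})\geq k(q-1)$.
\end{proof}

\section{New lower bounds for all alphabets and all lengths}\label{secall}

The lengths in Theorem~\ref{sharp} are very sparse. To reach all lengths we let the characteristic of~$\F_s$ vary, so that it is unrelated to~$q$. This also removes the assumption that $q$ is a prime power.

\begin{proposition}\label{anyq}
Let $q\geq2$, and let $t\leq s$ be powers of the same odd prime, with $s\geq7$ and $s\equiv t\equiv1\pmod q$. Then $M_q(qs^2t,\,122q(q-1)s)\geq s^3t$.
\end{proposition}
\begin{proof}
We use the functions~$P_a$ with $Q(y)=y_1^2-\nu y_2^2$, where $\nu$ is a nonsquare. Fix surjective homomorphisms from $\F_t^*$ and from~$\F_s^*$ to~$\Z_q$, both written~$\ind$. Choose distinct monic irreducible polynomials~$g_a$ of degree~$5$ over~$\F_s$, one for each~$a$. This is possible since $(s^5-s)/5\geq s^4$. The word with index~$a$ has at position $(y,b,i)\in\F_s^2\times\F_t\times\Z_q$ the symbol
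\[
\ind(P_a(y)-b)\quad\text{if }b\neq P_a(y),\qquad\qquad i+\ind(g_a(y_1)g_a(y_2))\quad\text{if }b=P_a(y).
\]

Let $a\neq a'$ and fix~$y$. If $P_a(y)\neq P_{a'}(y)$, then the positions with $b\in\{P_a(y),P_{a'}(y)\}$ cancel on summing over~$i$, and the others contribute $-q(q-1)$ by~(\ref{paley}). If $P_a(y)=P_{a'}(y)$, then the contribution is $q(q-1)(t-1)+q\sum_\lambda K_\lambda(y_1)K_\lambda(y_2)$. Here $\lambda$ runs over the $q-1$ nontrivial characters of~$\F_s^*$ with $\lambda^q=1$, and $K_\lambda(X):=\lambda(g_a(X))\bar\lambda(g_{a'}(X))$. So the inner product equals
\[
q(q-1)\big(tz(a-a')-s^2\big)+q\sum_\lambda\frac1t\sum_\psi\sum_{y\in\F_s^2}\psi(P_{a-a'}(y))\,K_\lambda(y_1)K_\lambda(y_2),
\]
where $\psi$ runs over all additive characters of~$\F_t$. As $\psi\circ\pi$ is an additive character of~$\F_s$, the sum over~$y$ is, up to a root of unity, a product of two sums of the form~(\ref{weil}). Its absolute value is therefore at most $(11\sqrt s)^2$. Now apply Proposition~\ref{zeros}.
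\end{proof}

We use the following theorem of Wei and Wooley~\cite{WW}. For $k\geq3$ and $l>2k(k-1)$ there is a modulus $R=R(k)$ such that every sufficiently large $N\equiv l\pmod R$ can be written as $p_1^k+\cdots+p_l^k$ with primes $p_i=(1+o(1))(N/l)^{1/k}$.

\begin{theorem}\label{alllengths}
Let $q\geq2$ and let $\beta\in[1/3,1/2)$ be rational. There is a constant~$K_0$ such that for each fixed $K\geq K_0$ and all sufficiently large~$n$,
\[
M_q(n,Kn^\beta)=\Theta(n^{1+\beta}).
\]
Hence $M_q(n,j)=n^{1+\beta+o(1)}$ if $j\sim n^\beta$, for every real $\beta\in(1/3,1/2)$.
\end{theorem}
\begin{proof}
The upper bounds follow from Proposition~\ref{lp}. Write $1/\beta-2=f/e$, where $e\geq f>0$ are multiples of Euler's $\varphi(q)$. Put $k:=2e+f$ and $l:=2k^2$, so that $\beta=e/k$. Every large~$n$ can be written as
\[
n=q(p_1^k+\cdots+p_l^k)+\Delta,\qquad0\leq\Delta<qR,
\]
with primes~$p_i$ of order~$n^{1/k}$. In particular $p_i\nmid2q$. Proposition~\ref{anyq} with $s=p_i^e$ and $t=p_i^f$ gives a code of length~$qp_i^k$ with $\Theta(n^{1+\beta})$ words and inner products at most $O(n^\beta)$. Discard words until these $l$ codes have the same size, write them side by side, and add $\Delta$ constant columns. This proves the first assertion. The second follows by approximating~$\beta$ from below by rationals.
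\end{proof}

These results carry over to the \emph{set-coloring Ramsey number} $R(q+1;n,d)$. This is the least~$N$ such that, whenever each edge of the complete graph on $N$ vertices receives $d$ out of $n$ colors, the edges of some clique on $q+1$ vertices have a color in common.

\begin{corollary}
Let $d=d(n)$ be an integer and put $j=(q-1)n-qd$.
\begin{enumerate}[(i)]
\item If $q$ is a prime power and $n^{1/4}\ll j\ll n^{1/3}$, then $\limsup R(q+1;n,d)/n=2(q-1)$.
\item With $q$, $\beta$, $K_0$ and~$K$ as in Theorem~\ref{alllengths}, we have $R(q+1;n,d)=\Theta(n^{1+\beta})$ for all large~$n$, uniformly for $K_0n^\beta\leq j\leq Kn^\beta$.
\end{enumerate}
\end{corollary}
\begin{proof}
By~\cite{CFHMSV}, $R(q+1;n,d)>M_q(n,j)$. By~\cite{CFPZ}, for each $\varepsilon>0$ there is a constant~$c$ such that $R(q+1;n,d)\leq\max\{(1+\varepsilon)M_q(n,c(j+1)),\,\varepsilon d\}$ whenever $j\geq0$. Now apply Theorems~\ref{main} and~\ref{alllengths}.
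\end{proof}

\begin{remark}
Part~(ii) with $\beta=1/3$ answers the first question in \cite[Section~4]{LN}, where it was posed for prime powers~$q$. Part~(i) and Theorem~\ref{main} use that $q$ is a prime power only through Theorem~\ref{orthogonal}. We do not know whether the limit superior in these two statements is a limit.
\end{remark}

\end{document}
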